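\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\title{A Short Derivation of the Painlev\'e Evaluations of\\
Random Matrix Averages: PIV, PII and the GUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forrester and Witte evaluated the GUE average of a power $a$ of the
characteristic polynomial, with and without a cutoff on the largest
eigenvalue, in terms of the $\sigma$ form of Painlev\'e IV. We prove their
theorem, for all complex $a$ for which the averages are defined, using two
polynomials, an integration by parts and a singular $2\times2$ linear system.
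The matrix size stays fixed, and no ladder operators, Toda equation or Lax pair
are needed. At the soft edge, a monotonicity identity shows that the average
with cutoff converges for every real $a>-1$, and gives the $\sigma$ form of
Painlev\'e II with its boundary condition. This replaces a Riemann--Hilbert
analysis. The Airy determinant limit of the average without cutoff is also
recovered.
\end{abstract}

\section{Introduction and Summary}

The eigenvalues of an $N\times N$ matrix from the Gaussian unitary ensemble
(GUE) have probability density proportional to $\Delta(x)^2\prod_j e^{-x_j^2}$,
where $\Delta(x)=\prod_{j<k}(x_k-x_j)$. With $\mathbb E$ denoting the
corresponding average, put
\begin{equation}\label{defs}
 \tilde E_N(t;a)=\mathbb E\prod_{j=1}^N\chi_{x_j\le t}\,(t-x_j)^a,
 \qquad
 F_N(t;a)=\mathbb E\prod_{j=1}^N(t-x_j)^a .
\end{equation}
In the first average $t$ is real and $\operatorname{Re}a>-1$. In the second $a$
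is any complex number, $\operatorname{Im}t>0$, and the power is principal; the
lower half plane follows by conjugation. Both averages extend to entire
functions of $t$. The case $\tilde E_N(t;0)$ is the distribution function of
the largest eigenvalue. For matrices of size $N+1$, the density of the largest
eigenvalue is proportional to $e^{-t^2}\tilde E_N(t;2)$, and the eigenvalue
density to $e^{-t^2}F_N(t;2)$.

Let $U_N$ and $V_N$ be the logarithmic derivatives in $t$ of $\tilde E_N$ and
$F_N$, so that along any path avoiding zeros
\[
 \tilde E_N(t;a)=\tilde E_N(t_0;a)\exp\int_{t_0}^tU_N,\qquad
 F_N(t;a)=F_N(t_0;a)\exp\int_{t_0}^tV_N .
\]
The main theorem of Forrester and Witte \cite{FW} is that both $U_N$ and $V_N$
satisfy the Jimbo--Miwa--Okamoto $\sigma$ form of PIV,
\begin{equation}\label{sIV}
 (U'')^2-4(tU'-U)^2+4U'(U'-2a)(U'+2N)=0,
\end{equation}
with the boundary conditions
\begin{align}
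 U_N(t;a)&=-2Nt-\frac{N(N+a)}{t}+O(t^{-3}), && t\to-\infty,\label{bcU}\\
 V_N(t;a)&=\frac{Na}{t}\bigl(1+O(1/t)\bigr), && t\to\pm\infty \label{bcV}
\end{align}
(Props.~\ref{pE} and \ref{pF} below).

The case $a=0$ is due to Tracy and Widom \cite{TW2}, who used Fredholm
determinants. Adler, Shiota and van Moerbeke \cite{ASV} obtained it from the KP
equation and Virasoro constraints. The proof in \cite{FW} constructs a sequence
of PIV $\tau$-functions by B\"acklund transformations, solves the Toda equation
that they obey, and recognises the resulting determinants. Wu, Xu and Zhao
\cite{WXZ} instead identify a Riemann--Hilbert problem with the PIV Lax pair.
The most elementary proofs known to us use ladder operators for orthogonal
polynomials; see Chen and Feigin \cite{CF}, Filipuk, Van Assche and Zhang
\cite{FVZ}, Min and Chen \cite{MC}, and Zhu, Wang and Chen \cite{ZWC}. There
one derives a lowering operator from the Christoffel--Darboux formula, proves
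two compatibility conditions, sums over the degree, compares coefficients, and
combines the outcome with the evolution in $t$.

We work with one value of $N$ and two auxiliary functions $A(t)$, $B(t)$. A few
lines of linear algebra give
\begin{equation}\label{three}
 4AB=U'+2N,\qquad 2(A'B-AB')=U-tU',\qquad -4A'B'=U'(U'-2a),
\end{equation}
and then (\ref{sIV}) is just the identity
$(A'B+AB')^2-(A'B-AB')^2=4AB\,A'B'$. No positivity is used, so both averages
and all admissible $a$ are treated together.

The relations (\ref{three}) are not themselves new. In other notation they are
what the ladder operator method ends with (see \cite[Sect.~2.3]{FVZ} and
\cite{MC,ZWC}), and the last step of multiplying two expressions together also
occurs in \cite{FW,MC,ZWC}. Integrating by parts against products of orthogonal
polynomials is the method of Laguerre and Freud; see Magnus \cite{Mag}. Our
contribution is the direct derivation of (\ref{three}), and in particular of
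its third member, which is the first integral that the ladder operator method
obtains by summing over the degree.

The second group of results in \cite{FW} concerns the soft edge. Put
\begin{equation}\label{scale}
 \eps=\frac1{\sqrt2\,N^{1/6}},\qquad t=\sqrt{2N}+\eps s,\qquad
 u_N(s;a)=\eps\,(U_N-at),\qquad v_N(s;a)=\eps\,(V_N-at).
\end{equation}
For every admissible $a$, limits of $u_N$ and $v_N$ satisfy the $\sigma$ form
of PII,
\begin{equation}\label{sII}
 (u'')^2+4u'\bigl((u')^2-su'+u\bigr)-a^2=0
\end{equation}
(Prop.~\ref{plim}). For every real $a>-1$ we show that $u_N$ does have a limit
$u$ on the whole real line, and that
\begin{equation}\label{bcu}
 u(s;a)=\frac{s^2}4+\frac{4a^2-1}{8s}+\frac{(4a^2-1)(4a^2-9)}{64s^4}+O(s^{-7}),
 \qquad s\to-\infty
\end{equation}
(Prop.~\ref{pEs}). For integer $a\ge0$, $v_N$ converges to the logarithmic
derivative $v$ of an Airy determinant, and
\begin{equation}\label{bcv}
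 v(s;a)=-as^{1/2}-\frac{a^2}{4s}+\frac{a(4a^2+1)}{32s^{5/2}}+O(s^{-4}),
 \qquad s\to+\infty
\end{equation}
(Prop.~\ref{pFs}). For non-integer $a$ we do not prove that $v_N$ converges.
Neither does \cite{FW}, where (\ref{bcv}) is likewise derived for integer $a$.

For general $a$ the existence of $u$ is assumed in \cite{FW}, and (\ref{bcu})
is inferred from the cases $a=0$ (due to Tracy and Widom \cite{TW1}) and $a=2$.
The scaling arguments of \cite{NM,MC} for $a=0$ also assume a limiting form.
The existing proof for real $a>-1$ is by nonlinear steepest descent \cite{WXZ},
building on Its, Kuijlaars and \"Ostensson \cite{IKO}; it also covers $v_N$ for
non-integer $a>-1$. Our proof for $u_N$ rests on the fact that a certain
positive PIV transcendent has only one possible limit. The identity used to see
this is of Picone type, as in Brezis and Oswald \cite{BO}, and the idea that a
superlinear term makes conditions at infinity unnecessary is taken from Brezis
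\cite{Br}. We have not seen these ideas applied to the soft edge limit.

Sect.~2 derives (\ref{three}) and its consequences, and Sect.~3 gives the
comparison argument for PII. They are applied to finite matrices in Sect.~4 and
to the soft edge in Sect.~5. The proof of (\ref{sIV})--(\ref{bcV}) consists of
Sects.~2.1, 2.2, 4.1 and 4.2 only. The letter $C$ denotes a nonzero constant
whose value may change.

\section{Moment Theory for PIV}

\subsection{Two functionals and two polynomials}

Let $\gamma$ be the half line $(0,\infty)$, with $\operatorname{Re}a>-1$, or
the line $\R+i$, with $a$ arbitrary. For a polynomial $f(x)$ define
\[
 \av f=\int_\gamma f(t-y)\,y^ae^{-(t-y)^2}\,dy,\qquad
 \ell(f)=\av{f_x-2xf}.
\]
If the coefficients of $f$ depend differentiably on $t$, then
\begin{equation}\label{rules}
 \frac d{dt}\av f=\av{f_t}+\ell(f),\qquad\qquad
 \ell\bigl((t-x)f\bigr)=a\av f .
\end{equation}
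The first rule is differentiation under the integral sign. For the second,
write $\ell(g)=-\int_\gamma y^a\,\partial_y\bigl(g(t-y)e^{-(t-y)^2}\bigr)dy$
and integrate by parts. When $g=(t-x)f$ we have $g(t-y)=yf(t-y)$, so there is
no boundary term.

Fix $N\ge1$. We use two classical formulas of Heine \cite[Sect.~2.2]{Sz}, which
are algebraic and hold for complex weights. With $x_j=t-y_j$ and
$d\mu=\frac1{N!}\Delta(y)^2\prod_jy_j^ae^{-x_j^2}dy_j$, the first is
\begin{equation}\label{D}
 D(t):=\det\bigl[\av{x^{j+k}}\bigr]_{j,k=0}^{N-1}=\int_{\gamma^N}d\mu .
\end{equation}
The second says that where $D\neq0$ the polynomial
\[
 P(x)=\frac1D\int_{\gamma^N}\prod_j(x-x_j)\,d\mu=x^N+m\,x^{N-1}+\cdots
\]
satisfies $\av{Pf}=0$ whenever $\deg f<N$. Differentiating (\ref{D}) inserts
the factor $-2\sum_jx_j$, and so
\[
 U:=D'/D=2m .
\]

We work where $D\ne0$. The moment matrix is then invertible, so there is a
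unique polynomial $Q$ of degree less than $N$ which, paired with any such
polynomial, extracts its coefficient of $x^{N-1}$. Put $A=\av{P^2}$ and
$B=\av{Q^2}$. Writing $[x^k]f$ for a coefficient of $f$, we have
\begin{equation}\label{rep}
 \av{Pf}=A\,[x^N]f\quad(\deg f\le N),\qquad
 \av{Qf}=[x^{N-1}]f\quad(\deg f<N).
\end{equation}
In particular $\av{PQ}=0$ and $B=[x^{N-1}]Q$.

\subsection{The $\sigma$ form}

\begin{proposition}\label{pmain}
The functions $A$, $B$ and $U$ satisfy (\ref{three}). Consequently $U$
satisfies (\ref{sIV}).
\end{proposition}

\begin{proof}
The polynomials $P_t$ and $Q_t$ have degree less than $N$, and their
coefficients of $x^{N-1}$ are $m'$ and $B'$. Differentiating $\av{P^2}=A$,
$\av{PQ}=0$ and $\av{Q^2}=B$ by (\ref{rules}), and using (\ref{rep}), gives
\begin{equation}\label{l1}
 \ell(P^2)=A',\qquad \ell(PQ)=-m',\qquad \ell(Q^2)=-B'.
\end{equation}
On the other hand the definition of $\ell$ and (\ref{rep}) give
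\begin{equation}\label{l2}
 \ell(P^2)=-2\av{xP^2},\qquad \ell(PQ)=N-2AB,\qquad \ell(Q^2)=-2\av{xQ^2}.
\end{equation}
The two values of $\ell(PQ)$ yield the first identity in (\ref{three}).

For the second, write $xQ=BP+R$, where $\deg R<N$ and
$[x^{N-1}]R=\av{QR}=\av{xQ^2}$. Then $\av{x^2PQ}=B\av{xP^2}+A\av{xQ^2}$. Also
$\av{xP_xQ}=\av{(xP_x-NP)Q}=-m$ and $\av{xPQ_x}=0$. Hence
\[
 \ell(xPQ)=-m-2\av{x^2PQ}=-m+A'B-AB'.
\]
But $\ell((t-x)PQ)=a\av{PQ}=0$, so the left side equals $t\,\ell(PQ)=-tm'$.
This is the second identity.

For the third, choose $(c,d)\ne(0,0)$ so that $cP+dQ$ vanishes at $x=t$. Then
$cP+dQ=(t-x)g$, with $\deg g<N$ and $[x^{N-1}]g=-c$. Multiply by $P$, and by
$Q$, and apply $\ell$:
\[
 c\,\ell(P^2)+d\,\ell(PQ)=a\av{Pg}=0,\qquad
 c\,\ell(PQ)+d\,\ell(Q^2)=a\av{Qg}=-ac .
\]
This homogeneous system for $(c,d)$ must have determinant zero. By (\ref{l1})
that says $-A'B'=m'(m'-a)$, which is the third identity.

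Finally, the first identity gives $U''=4(A'B+AB')$, and therefore
\[
 (U'')^2-4(tU'-U)^2=64\,AB\,A'B'=-4(U'+2N)\,U'(U'-2a).\qedhere
\]
\end{proof}

\subsection{The transcendent and a shift in $a$}

The next two propositions prepare for the edge limit. The PIV equation in the
first is that found in \cite{FW,CF,FVZ}, and the second is a B\"acklund
transformation.

\begin{proposition}\label{pq}
Where $A$ and $A'$ are nonzero, the function $q=A'/A$ satisfies
\begin{gather}
 2U'=2a-q'-q^2-2tq,\label{Up}\\
 q''=\frac{(q')^2}{2q}+\frac32q^3+4tq^2+2(t^2-2N-1-a)q-\frac{2a^2}q,\label{PIV}\\
 U-at=\frac{(q')^2-4a^2}{8q}-\frac q2\Bigl(\bigl(t+\tfrac q2\bigr)^2-2N-a\Bigr).
 \label{Uq}
\end{gather}
\end{proposition}

\begin{proof}
Differentiating $A'=-2\av{xP^2}$ and using (\ref{rules}) gives
\[
 A''=-2\ell(xP^2)-4\av{xPP_t}=-2(tA'-aA)-4m'A,
\]
which is (\ref{Up}). By (\ref{three}), $4A'B=q(U'+2N)$ and
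$4AB'=-U'(U'-2a)/q$. The sum and difference of these are
\begin{equation}\label{ham}
 U''=q(U'+2N)-\frac{U'(U'-2a)}q,\qquad
 2(U-tU')=q(U'+2N)+\frac{U'(U'-2a)}q .
\end{equation}
Eliminate $U'$ by (\ref{Up}), noting that
$U'(U'-2a)=\frac14(q'+q^2+2tq)^2-a^2$. In both equations the terms linear in
$q'$ cancel, leaving (\ref{PIV}) and (\ref{Uq}).
\end{proof}

\begin{proposition}\label{pshift}
Let $\gamma=(0,\infty)$, $t\in\R$ and $a>0$. Then $q>0$, and the function $U_-$
obtained from $U$ on replacing $a$ by $a-1$ is
\begin{equation}\label{shift}
 U_-=U-\frac{q\,(U'+2N)}{2a-U'} .
\end{equation}
\end{proposition}

\begin{proof}
Let a subscript $-$ refer to the exponent $a-1$. Integration by parts gives
$\ell(f)=a\av f_-$. Both weights are positive, so $A>0$, and (\ref{l1}) shows
that $A'>0>B'$. Thus $q>0$, and $U'\ne0,2a$ by (\ref{three}).

If $\deg f<N-1$ then $\av{P_-f}=\av{P_-(t-x)f}_-=0$. Hence $P_-=P+cQ$ for some
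$c$, and $U_--U=2cB$. From $0=a\av{P_-Q}_-=\ell(PQ)+c\,\ell(Q^2)$ we get
$2c=-U'/B'$. So $U_--U=-U'B/B'=4A'B/(U'-2a)$, which is (\ref{shift}).
\end{proof}

\section{Comparison Theory for PII}

\subsection{A monotonicity identity}

For a positive function $w(s)$ put $y=w'/(2w)$ and
$S[w]=y'+y^2=(\sqrt w)''/\sqrt w$. We use PII in the form known as Painlev\'e
XXXIV,
\begin{equation}\label{P34}
 S[w]=s+2w-\frac{b^2}{4w^2},\qquad b>0 .
\end{equation}
What matters is that the right side increases with $w$, at rate at least $2$.

\begin{proposition}\label{pcomp}
Let $w_1,w_2$ be smooth and positive on $[s_0-L,s_0+L]$. Put $d=w_1-w_2$,
$h=y_1-y_2$ and $Z=dh$. Then
\begin{equation}\label{Z}
 Z'=d\,\bigl(S[w_1]-S[w_2]\bigr)+(w_1+w_2)\,h^2 .
\end{equation}
If $d\,(S[w_1]-S[w_2])\ge d^2-\eta$ on the interval, for a constant $\eta\ge0$,
then
\begin{equation}\label{Zb}
 |Z(s_0)|\le(2\eta)^{3/4}+(6/L)^3 .
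\end{equation}
\end{proposition}

\begin{proof}
Equation (\ref{Z}) follows from $w_i'=2y_iw_i$ and $y_i'=S[w_i]-y_i^2$. Since
$|Z|^{4/3}=(d^2)^{1/3}(|d|h^2)^{2/3}$ and $w_1+w_2\ge|d|$, the hypothesis gives
\[
 Z'\ge d^2+|d|h^2-\eta\ge|Z|^{4/3}-\eta .
\]
If $Z(s_0)>(2\eta)^{3/4}$, then on $[s_0,s_0+L]$ the function $Z$ increases and
$Z'\ge\frac12Z^{4/3}$. Thus $(Z^{-1/3})'\le-\frac16$, which forces
$Z(s_0)^{-1/3}\ge L/6$. If $Z(s_0)<-(2\eta)^{3/4}$, apply the same argument to
$-Z(2s_0-s)$.
\end{proof}

\subsection{Coalescence from PIV}

\begin{proposition}\label{pconv}
Let $b>0$, and let $w_N$ be positive solutions on $\R$ of
\begin{equation}\label{Pe}
 S[w]=s+2w-\frac{b^2}{4w^2}-(1+b)\eps^2+\eps^4(s+w)(s+3w),
\end{equation}
where $0<\eps=\eps_N\le1$ and $\eps_N\to0$. Then (\ref{P34}) has exactly one
positive solution $w$ on $\R$, and $w_N\to w$ locally uniformly with all
derivatives.
\end{proposition}

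\begin{proof}
Two positive solutions of (\ref{P34}) on $\R$ satisfy the hypothesis of
Prop.~\ref{pcomp} with $\eta=0$ and any $L$. So $Z\equiv0$, and (\ref{Z}) gives
$d\equiv0$. This proves uniqueness.

Next compare $w_1=w_N$ with $w_2=1$. On each bounded interval, (\ref{Pe})
implies
\[
 (w_N-1)\,S[w_N]\ge(w_N-1)^2+\frac{b^2}{8w_N^2}-C
\]
with $C$ independent of $N$, because $(w-1)(s+w)(s+3w)$ is bounded below for
$w>0$. By (\ref{Zb}), $Z$ is locally bounded, uniformly in $N$. Integrating
(\ref{Z}) over a compact interval $I$ then bounds
\[
 \int_I\bigl((w_N-1)^2+w_N^{-2}+y_N^2\bigr)\,ds .
\]
So $\log w_N$ and its derivative $2y_N$ are bounded in $L^2(I)$, and $\log w_N$
is uniformly bounded on $I$. Equation (\ref{Pe}) now bounds $(\sqrt{w_N})''$,
hence $(\sqrt{w_N})'$, and by differentiation all higher derivatives. By the
Arzel\`a--Ascoli theorem every subsequence has a further subsequence converging
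to a positive solution of (\ref{P34}) on $\R$. Uniqueness completes the proof.
\end{proof}

\subsection{The boundary condition}

\begin{proposition}\label{pasy}
As $s\to-\infty$ the solution $w$ of Prop.~\ref{pconv} has an asymptotic
expansion
\begin{equation}\label{wexp}
 w\sim-\frac s2\Bigl(1+\sum_{j\ge1}c_js^{-3j}\Bigr),
\end{equation}
which may be differentiated term by term.
\end{proposition}

\begin{proof}
Write (\ref{P34}) as $w=-\frac s2+\frac12S[w]+b^2/(8w^2)$. For a series of the
form (\ref{wexp}), the last two terms are $s^{-2}$ times a series in $s^{-3}$,
so the $c_j$ of a formal solution are determined recursively. Given $K$,
truncate this solution to obtain $\hat w$ satisfying (\ref{P34}) with an error
$r=O(|s|^{-K})$. Take $s$ so negative that $\hat w\ge1$.

Compare $w_1=w$ with $w_2=\hat w$. Here
$d\,(S[w]-S[\hat w])\ge2d^2-|dr|\ge d^2-r^2$. So $Z$ is bounded near $-\infty$
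by (\ref{Zb}), and by (\ref{Z})
\begin{equation}\label{lin}
 Z'\ge d^2+h^2-r^2\ge2|Z|-r^2 .
\end{equation}
Let $\eta$ be the maximum of $r^2$ on $[2s,s/2]$. If $|Z(s)|>\eta$, then $|Z|$
grows at least at unit exponential rate over a distance $|s|/2$, to the right
if $Z(s)>0$ and to the left otherwise. Hence
$|Z(s)|\le\eta+Ce^{-|s|/2}=O(|s|^{-2K})$.

Integrating (\ref{lin}) now gives $\int_{s-1}^s(d^2+h^2)=O(|s|^{-2K})$. Thus
$d=O(|s|^{-K})$ at some point of $[s-1,s]$, and since
$(\log(w/\hat w))'=2h$ we get $w/\hat w=1+O(|s|^{-K})$. By (\ref{P34}),
$\sqrt w-\sqrt{\hat w}$ and its second derivative are $O(|s|^{2-K})$. By
Taylor's theorem so is its first derivative. As $K$ is arbitrary, $w$ and $w'$
have the stated expansions. So do the higher derivatives, which by (\ref{P34})
are polynomials in $s$, $w$, $w'$ and $1/w$.
\end{proof}

\section{Application to Finite GUE Matrices}

\subsection{Calculation of $\tilde E_N(t;a)$}

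\begin{proposition}\label{pE}
For $N\ge1$ and $\operatorname{Re}a>-1$, the function $U_N(t;a)$ satisfies
(\ref{sIV}) and (\ref{bcU}).
\end{proposition}

\begin{proof}
Putting $y_j=t-x_j$ in (\ref{defs}) shows that $\tilde E_N=CD$ with
$\gamma=(0,\infty)$. So Prop.~\ref{pmain} gives (\ref{sIV}). For $t<0$ the
substitution $y_j=z_j/|t|$ in (\ref{D}) gives
\[
 D=e^{-Nt^2}|t|^{-N(N+a)}G(t^{-2}),\qquad
 G(r)=\det\Bigl[\int_0^\infty z^{a+j+k}e^{-2z-rz^2}dz\Bigr]_{j,k=0}^{N-1}.
\]
The function $G$ is smooth on $[0,\infty)$, and
$G(0)=2^{-N(N+a)}\prod_{j=0}^{N-1}j!\,\Gamma(a+j+1)\ne0$ is the Laguerre moment
determinant. Taking the logarithmic derivative gives (\ref{bcU}).
\end{proof}

\subsection{Calculation of $F_N(t;a)$}

\begin{proposition}\label{pF}
For $N\ge1$ and every complex $a$, the function $V_N(t;a)$ satisfies
(\ref{sIV}). It satisfies (\ref{bcV}) as $|t|\to\infty$ in the closed upper
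half plane.
\end{proposition}

\begin{proof}
For $\operatorname{Im}t>0$ the variables $y_j=t-x_j$ run along a horizontal
line in the upper half plane, which may be moved to $\gamma=\R+i$. So $F_N=CD$,
and Prop.~\ref{pmain} gives (\ref{sIV}).

For $\operatorname{Im}t\ge0$, let the $x_j$ run along $\R-i$, so that
$|t-x_j|\ge1$. The GUE density still integrates to $1$. We have
$(t-x)^a=t^a(1+O(|x|/|t|))$ for $|x|\le|t|/2$, and the region where some
$|x_j|>|t|/2$ contributes an exponentially small amount. Hence
$F_N=t^{Na}(1+O(1/t))$. The same estimate, after differentiating under the
integral sign, gives $F_N'=Na\,t^{Na-1}(1+O(1/t))$.
\end{proof}

\subsection{$U_N$ and $V_N$ as Painlev\'e transcendents}

Showing the size in (\ref{D}) as a subscript, we have $A=D_{N+1}/D_N$. Thus $q$
is $U_{N+1}-U_N$ for the first average and $V_{N+1}-V_N$ for the second. By
(\ref{bcU}) and (\ref{bcV}) it is not identically zero, except in the trivial
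case $F_N(t;0)=1$. So (\ref{Uq}) expresses $U_N$ and $V_N$ through solutions of
the PIV equation (\ref{PIV}). With $p=-U'/(2q)$, the second equation in
(\ref{ham}) becomes
\[
 U=(2p-q-2t)pq+2ap+Nq,
\]
while (\ref{Up}) and the first equation in (\ref{ham}) are Hamilton's equations
for this function. This is the identification in \cite{FW} of $U_N$ and $V_N$
with Okamoto's Hamiltonian at the parameters $(1+a+N,-a,-N)$.

\begin{note}
Write $q_N$ for $q$. Since $B=D_{N-1}/D_N$, we have $B'/B=-q_{N-1}$, and
(\ref{Up}) and (\ref{three}) give
\[
 U_{N+1}'+U_N'=2a-q_N^2-2tq_N,\qquad U_N'(U_N'-2a)=q_Nq_{N-1}(U_N'+2N).
\]
This is the discrete Painlev\'e system behind the recurrences in $N$ of
\cite[Sect.~2.4]{FW}.
\end{note}

\section{Edge Scaling in the GUE}

\subsection{The scaled equation}

In the variables (\ref{scale}) we have $2N=1/(4\eps^6)$ and
$t=1/(2\eps^3)+\eps s$. Primes on $u$, $v$ and $w$ denote derivatives in $s$.

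\begin{proposition}\label{plim}
Let $a$ be admissible in (\ref{defs}). If $u_N$ or $v_N$ converges in $C^2$ on
an interval, or locally uniformly on a complex domain, then the limit satisfies
(\ref{sII}).
\end{proposition}

\begin{proof}
Put $U=at+u/\eps$ in (\ref{sIV}) and multiply by $\eps^6$. The result is
\[
 (u'')^2+4u'\bigl((u')^2-su'+u\bigr)-a^2
 =-4a\eps^2(u')^2+4\eps^4\bigl((su'-u)^2+a^2u'\bigr)+4a^3\eps^6 .\qedhere
\]
\end{proof}

\subsection{Calculation of $\tilde E^{\rm soft}(s;a)$}

\begin{proposition}\label{pEs}
Let $a>-1$ be real, and let $w$ be the positive solution on $\R$ of (\ref{P34})
with $b=a+1$. Then $u_N(s;a)$ converges, locally uniformly on $\R$ with all
derivatives, to
\begin{equation}\label{uw}
 u(s;a)=\frac{(w'+1)^2-a^2}{4w}-w(s+w).
\end{equation}
This function satisfies (\ref{sII}) and (\ref{bcu}). If $C_N$ normalises the
left side below to $1$ at $s=s_0$, then
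\[
 C_N\,e^{-at^2/2}\tilde E_N(t;a)\ \longrightarrow\
 \tilde E^{\rm soft}(s;a)=\exp\int_{s_0}^su(s';a)\,ds' .
\]
\end{proposition}

\begin{proof}
Take $U$ and $q$ for $\gamma=(0,\infty)$ and the exponent $b=a+1>0$, and put
$q=2\eps\,w_N(s)$. By Prop.~\ref{pshift}, $w_N>0$ on $\R$. Equation (\ref{PIV})
can be written
\[
 \frac1{\sqrt q}\,\frac{d^2\sqrt q}{dt^2}
 =\frac34q^2+2tq+t^2-2N-1-b-\frac{b^2}{q^2},
\]
and in the scaled variables this is exactly (\ref{Pe}). So $w_N\to w$ by
Prop.~\ref{pconv}. Equations (\ref{Uq}) and (\ref{Up}) become
\begin{gather*}
 u_N(s;b)=\frac{(w_N')^2-b^2}{4w_N}-w_N(s+w_N)+O(\eps^2),\\
 2b-U'=\eps^{-2}\bigl(w_N+\eps^2(w_N'+b)+O(\eps^4)\bigr),\qquad
 U'+2N=\frac{1+O(\eps^4)}{4\eps^6}.
\end{gather*}
The errors are polynomials in $\eps$, $s$, $w_N$ and $w_N'$, so these estimates
hold locally uniformly with all derivatives. By (\ref{shift}),
\begin{equation}\label{step}
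 u_N(s;a)-u_N(s;b)=\eps t-\frac{\eps q\,(U'+2N)}{2b-U'}
 =\frac{w_N'+b}{2w_N}+O(\eps^2).
\end{equation}
Letting $N\to\infty$ gives (\ref{uw}). Then (\ref{sII}) follows from
Prop.~\ref{plim}. The limit of $\tilde E_N$ follows by integration, since $u_N$
is the logarithmic derivative in $s$ of $e^{-at^2/2}\tilde E_N$.

Since $-w(s+w)=s^2/4-(w+s/2)^2$, Prop.~\ref{pasy} gives a termwise
differentiable expansion $u\sim s^2/4+k_1s^{-1}+k_2s^{-4}+\cdots$, proceeding
in powers of $s^{-3}$. The terms of order $1$ and $s^{-3}$ in (\ref{sII}) give
$2k_1+\frac14=a^2$ and $k_2=k_1(k_1-1)$. This is (\ref{bcu}).
\end{proof}

\begin{note}
The recurrence in $a$ of \cite[Sect.~5.1]{FW} also follows. For $a>0$ let $w_a$
be the solution with $b=a$, and put $r_a=u(s;a-1)-u(s;a)$, which is
$(w_a'+a)/(2w_a)$ by (\ref{step}). Equation (\ref{P34}) gives $u'(s;a)=-w_a$
and $r_a'=s+2w_a-r_a^2$. Differentiating the definition of $r_{a+1}$ gives
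$w_a+w_{a+1}=r_{a+1}^2-s$, and differentiating again gives
$w_a(r_a+r_{a+1})=a$. Hence
\[
 \frac a{r_a+r_{a+1}}+\frac{a+1}{r_{a+1}+r_{a+2}}=r_{a+1}^2-s .
\]
\end{note}

\subsection{Calculation of $F^{\rm soft}(s;a)$}

Here the route is close to that of \cite{FW}. Let $a$ be a positive integer
(the case $a=0$ is trivial), and write
$\mathcal W[f]=\det[f^{(j+k)}]_{j,k=0}^{a-1}$. We quote two classical facts
about the Hermite polynomials $H_n$. The first is the Wronskian formula
$F_N(t;a)=C\det[H_{N+j}^{(k)}(t)]_{j,k=0}^{a-1}$ \cite{BH}, a confluent case of
Christoffel's formula. The second is the Plancherel--Rotach limit
\cite[Theorem~8.22.9]{Sz}: under (\ref{scale}), a suitable constant multiple of
$e^{-t^2/2}H_N(t)$ tends to $\Ai(s)$, locally uniformly for complex $s$.

\begin{proposition}\label{pFs}
For suitable constants $C_N$, locally uniformly for complex $s$,
\[
 C_N\,e^{-at^2/2}F_N(t;a)\ \longrightarrow\
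 F^{\rm soft}(s;a)=(-1)^{a(a-1)/2}\,\mathcal W[\Ai](s).
\]
The logarithmic derivative $v(s;a)$ of the limit satisfies (\ref{sII}) and
(\ref{bcv}).
\end{proposition}

\begin{proof}
Since $(e^{-t^2}H_n)'=-e^{-t^2}H_{n+1}$, the Wronskian formula reads
$F_N=Ce^{at^2}\mathcal W[e^{-t^2}H_N]$. Row and column operations give
$\mathcal W[e^{ct}f]=e^{act}\mathcal W[f]$. Taking $c=\sqrt{2N}$, we obtain
\[
 e^{-at^2/2}F_N=Ce^{a(t-c)^2/2}\,
 \mathcal W\bigl[e^{-(t-c)^2/2}e^{-t^2/2}H_N\bigr].
\]
As $t-c=\eps s\to0$, the Plancherel--Rotach limit gives the convergence. Hence
$v_N\to v$ away from the zeros of the limit, and Prop.~\ref{plim} gives
(\ref{sII}).

Now $\Ai(s)=\frac1{2\pi i}\int e^{z^3/3-sz}dz$, along any vertical line in
$\operatorname{Re}z>0$. By Heine's first formula, $\mathcal W[\Ai]$ is a
constant multiple of $\int\Delta(z)^2\prod_{j=1}^ae^{z_j^3/3-sz_j}dz_j$. For
$s>0$, putting $z_j=s^{1/2}+is^{-1/4}\xi_j$ gives
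\[
 \mathcal W[\Ai]=Cs^{-a^2/4}e^{-\frac23as^{3/2}}G(s^{-3/4}),\qquad
 G(r)=\int_{\R^a}\Delta(\xi)^2\prod_je^{-\xi_j^2-ir\xi_j^3/3}\,d\xi_j .
\]
The function $G$ is smooth and even, with $G(0)>0$. Hence
$v=-as^{1/2}-a^2/(4s)+ks^{-5/2}+O(s^{-4})$, and this expansion may be
differentiated. The terms of order $s^{-3}$ in (\ref{sII}) give
$2ak=a^4/4+a^2/16$, which is (\ref{bcv}).
\end{proof}

\section{Conclusions}

The $\sigma$ form of PIV for the averages (\ref{defs}) follows from Heine's
formulas and the two rules (\ref{rules}). These hold equally for a linear
combination of the two contours, so Prop.~\ref{pmain} also applies to weights
with a jump at $x=t$. Positivity is needed only for the edge limit of
$\tilde E_N$, where the single identity (\ref{Z}) supplies the uniform bounds,
the uniqueness of the limit and its boundary condition. For non-integer $a$ the
weight defining $F_N$ is not positive, and we leave open whether the
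convergence of $v_N$ proved in \cite{WXZ} has a similarly elementary proof.

\end{document}
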